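# The periodic Benjamin–Ono equation in $L^2$ by a contraction argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Molinet's global well-posedness theorem for the Benjamin–Ono equation in $H^s(\mathbb T)$, $0\le s\le 1/2$, including its solution class, its uniqueness statement and its Lipschitz bound. A variant of Tao's gauge transform solves a cubic Schrödinger equation and can be inverted by an explicit formula. The problem is then solved by the contraction argument used for the cubic Schrödinger equation in $L^2(\mathbb T)$. The proof also gives uniqueness in $C_tL^2_x\cap L^4_{t,x}$, with no hypothesis on the gauge transform.

## 1. Introduction

### Statement

We consider real solutions of
$$u_t+\mathcal Hu_{xx}=uu_x,\qquad u(0)=u_0,\qquad x\in\mathbb T=\mathbb R/2\pi\mathbb Z,\tag{BO}$$
where $\mathcal H$ has symbol $-i\operatorname{sgn}n$. A *solution* on an interval $J$ is a function in $C(J;L^2)$ that satisfies the equation in the sense of distributions.

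We give $\mathbb T$ total measure one. The projections on positive, negative and zero frequencies are $P_+$, $P_-$ and $P_0$. We write $\partial=\partial_x$, and $\partial^{-1}$ has symbol $\mathbf 1_{n\ne0}/(in)$. The space $H^s_0$ consists of the real mean-zero functions in $H^s$, and $L^2_0=H^0_0$.

The mean $c=P_0u$ is conserved, and $v(t,x)=\frac12\big(u(t,x-ct)-c\big)$ is a mean-zero solution of
$$v_t+\mathcal Hv_{xx}=(v^2)_x.\tag{1}$$
Tao's gauge transform [15] is
$$w=P_+\big(e^{-i\partial^{-1}v}\,v\big).$$

For $f=\sum_n\int\hat f(\tau,n)e^{i(\tau t+nx)}d\tau$, put
$$\|f\|_{X^{b,s}}=\big\|\langle\tau+n|n|\rangle^b\langle n\rangle^s\hat f\big\|_{\ell^2_nL^2_\tau},\qquad \|f\|_{Z_p}=\|\hat f\|_{\ell^p_nL^1_\tau},\qquad \|f\|_{\tilde L^4}^2=\sum_{k\ge0}\|\Delta_kf\|_{L^4_{t,x}}^2.$$
Here $\Delta_k$ are the smooth dyadic projections in $x$. A subscript $T$ denotes the space of restrictions to $[0,T]$, with the quotient norm.

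**Theorem.** *Let $0\le s<1$, let $u_0\in H^s(\mathbb T)$ be real, and let $T>0$.*

**(a)** *(BO) has a solution $u\in C(\mathbb R;H^s)$ with constant $L^2$ norm such that, for every time cutoff $\psi\in C_c^\infty(\mathbb R)$,*
$$\psi u\in Z_2\cap X^{1,-1}\cap\tilde L^4,\qquad \psi w\in X^{1/2,s}.$$

**(b)** *It is the only solution on $[0,T]$ for which at least one of $u$ and $w$ belongs to $L^4([0,T]\times\mathbb T)$.*

**(c)** *The map $u_0\mapsto u$ is continuous from $H^s$ to $C([0,T];H^s)$. It is Lipschitz from every bounded subset of $H^s_0$ to $C([0,T];H^s_0)$.*

This contains the main theorem of Molinet [12, Theorem 1.1]. He takes $0\le s\le1/2$, and his existence and uniqueness class is
$$u\in C([0,T];H^s)\cap N_T,\qquad w\in X^{1/2,s}_T,$$
where
$$\|u\|_N=\|u\|_{Z_2}+\|P_{|n|>3}u\|_{X^{7/8,-1}}+\|\mathbf 1_{|t|\le4}u\|_{\tilde L^4}.$$
Part (a) puts our solution in this class and in $C_b(\mathbb R;L^2)$. Part (b) gives uniqueness in this class, because $X^{1/2,s}\subset L^4$ by (2) below.

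### Previous proofs

Molinet's proof rests on multilinear estimates of every order in Bourgain spaces. The simplest proof of the full statement that I know is that of Molinet and Pilod [13]. They replace these estimates by endpoint bilinear estimates for the equation of $w$, proved by a Littlewood–Paley decomposition and a case analysis on modulations. Both proofs also use fractional Leibniz rules, a rescaling to small data, and separate estimates for solutions and for their differences.

Complete integrability gives a different route. This includes Birkhoff coordinates [5, 6], commuting flows [10] and Gérard's explicit formula [4]. The papers [6, 10] reach the sharp range $s>-1/2$. There, well-posedness means that the smooth flow extends continuously, which does not include the space-time class in (a) or uniqueness in that class.

It is known that a normal form step makes the gauged equation cubic: see Ifrim–Tataru [9] on the line, Kishimoto [11] and Mosincat–Pilod [14]. The last two papers take a second normal form step and obtain unconditional uniqueness, for $s>1/6$ and $s>3-\sqrt{33/4}$ respectively.

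### What is new

We replace $w$ by
$$z=P_+\big(e^{-i\partial^{-1}v}\,P_+v\big).$$
This amounts to the first normal form step of [11, 14], written in closed form. The proof then rests on three observations.

1. The product rule gives a cubic Schrödinger equation for $z$. Its nonlinearity obeys the same $L^4\times L^4\times L^4\to L^{4/3}$ bound as $|z|^2z$.
2. Wiener–Hopf factorization expresses $v$ through $z$ and $\partial^{-1}P_+v$, with no smallness assumption. These two unknowns satisfy a closed system, which is a contraction for short times.
3. The flow on $L^2_0$ is therefore $C^2$. All the $H^s$ statements follow from this and translation invariance.

The only nonlinear estimate beyond Hölder's and Young's inequalities is the fixed-time Lemma 1, which has a short elementary proof. There is no multilinear estimate in Bourgain spaces, resonance analysis, fractional Leibniz rule, rescaling or Lax pair. Well-posedness in $L^2_0$ is complete at the end of Section 4.

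Part (b) also shows that the condition on $w$ can be dropped for solutions in $L^4_{t,x}$. This was left open in [12, Remark 1.1], and the condition is still imposed at $s=0$ in [13]. To my knowledge this strengthening is new.

### Results quoted

We use three classical facts.

**(F1)** The projections $P_\pm$ are bounded on $L^4(\mathbb T)$ (M. Riesz).

**(F2)** Real data in $C^\infty(\mathbb T)$ give global smooth solutions of (BO), and these conserve the $L^2$ norm [1].

**(F3)** Let $V(t)$ have symbol $e^{-in|n|t}$, and let $\mathcal Ig(t)=\int_0^tV(t-t')g(t')\,dt'$. Bourgain's inequality ([2], [16, Proposition 2.13]), applied separately to the two signs of $n$, reads
$$\|f\|_{L^4(\mathbb R\times\mathbb T)}\lesssim\|f\|_{X^{3/8,0}}.\tag{2}$$
By duality, $L^{4/3}\subset X^{-3/8,0}$. The standard Duhamel estimate [8, Lemma 2.1] is
$$\|\mathcal Ig\|_{X^{b,0}_T}\lesssim T^{1-b+b'}\|g\|_{X^{b',0}}\qquad\big(T\le1,\ -\tfrac12<b'\le0\le b\le b'+1\big).$$
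Taking $b=9/16$ and $b'=-3/8$ gives, for $T\le1$,
$$\|V(t)f+\mathcal Ig\|_{X^{9/16,0}_T}\lesssim\|f\|_{L^2}+T^{1/16}\|g\|_{L^{4/3}([0,T]\times\mathbb T)}.\tag{3}$$

## 2. A bilinear inequality

For functions on $\mathbb T$, define
$$\mathcal C(a,b)=\partial P_+\big(\partial^{-1}a\cdot P_-b\big),\qquad \mathcal B(a,g)=P_+\big(\partial^{-1}a\cdot\partial P_-g\big).$$
The next lemma is a case of Calderón's commutator estimate [3]. We prove it directly, by a self-improving argument in the spirit of Cotlar's proof of (F1).

**Lemma 1.** *We have $\|\mathcal C(a,b)\|_2\lesssim\|a\|_4\|b\|_4$ and $\|\mathcal B(a,g)\|_{4/3}\lesssim\|a\|_4\|g\|_2$.*

*Proof.* By density it suffices to treat trigonometric polynomials. Since $\int\mathcal B(a,g)\,b=-\int g\,\mathcal C(a,b)$, the second bound follows from the first. Only $P_+a$ and $P_-b$ contribute to $\mathcal C$, so by (F1) we may assume $a=P_+a$ and $b=P_-b$.

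Write $f=\partial^{-1}a=\sum_{n\ge1}f_ne^{inx}$, and let $P_{\ge j}$ project on the frequencies $n\ge j$. Since $\sum_{j=1}^n(2j-1)=n^2$,
$$G:=\sum_{j\ge1}(2j-1)|P_{\ge j}f|^2=\sum_{n,k\ge1}\min(n,k)^2f_n\overline{f_k}\,e^{i(n-k)x}.$$
As $b$ has negative frequencies, $P_{\ge j}(bf)=P_{\ge j}(b\,P_{\ge j}f)$. Plancherel's theorem therefore gives
$$\|\mathcal C(a,b)\|_2^2=\sum_{j\ge1}(2j-1)\|P_{\ge j}(bf)\|_2^2\le\int|b|^2G\le\|b\|_4^2\|G\|_2.\tag{4}$$
The identity $\min(n,k)^2=nk-\min(n,k)|n-k|$ says that
$$G=|a|^2-2\operatorname{Re}\mathcal C(a,\bar a).$$
Applying (4) with $b=\bar a$, we get $\|G\|_2\le\|a\|_4^2+2\|a\|_4\|G\|_2^{1/2}$. Hence $\|G\|_2^{1/2}\le3\|a\|_4$, and (4) gives the claim. ∎

## 3. The gauge

For a compact interval $J$, let
$$S(J)=C(J;L^2)\cap L^4(J\times\mathbb T).$$
Intersections and products of spaces carry the sum of the norms. For real mean-zero $v$, set
$$q=P_+v,\qquad \Phi=\partial^{-1}q,\qquad E=e^{-i(\Phi+\bar\Phi)}=e^{-i\partial^{-1}v},\qquad z=P_+(Eq).$$
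Thus $v=q+\bar q$, $E_x=-iEv$ and $w=P_+(Ev)$.

The function $e^{i\bar\Phi}$ has only nonpositive frequencies, and $e^{-i\Phi}q$ has only positive ones. Hence
$$P_+(e^{i\bar\Phi}z)=P_+(e^{i\bar\Phi}Eq)=e^{-i\Phi}q.$$
So for every $v\in L^2_0$,
$$q=e^{i\Phi}P_+\big(e^{i\bar\Phi}z\big).\tag{5}$$
This is the classical Wiener–Hopf inversion of a Toeplitz operator. For other uses of Hardy space operators with Tao's gauge, see [7].

Let $\mathcal L=\partial_t-i\partial^2$. On positive frequencies it equals $\partial_t+\mathcal H\partial^2$.

**Lemma 2.** *Let $v\in S(J)$ be a mean-zero solution of (1), and let $m=P_0(v^2)$. Then*
$$\mathcal L\Phi=P_+(v^2),\qquad \mathcal LE=E\,(im-2\bar q_x),\tag{6}$$
$$\mathcal Lz=imz+2i\,\mathcal B\big(Ev,|q|^2\big).\tag{7}$$

*Proof.* The equation for $\Phi$ follows by applying $\partial^{-1}P_+$ to (1).

For the other two, suppose first that $v$ is smooth in $x$, is $C^1$ in $t$, and solves
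$$v_t+\mathcal Hv_{xx}=(v^2+\rho)_x$$
with an error term $\rho$. Put $m=P_0(v^2+\rho)$. Then $\partial^{-1}v_t=i(q-\bar q)_x+v^2+\rho-m$ and $E_{xx}=-E(iv_x+v^2)$. It follows that
$$\mathcal LE=E\big(i(m-\rho)-2\bar q_x\big),\qquad \mathcal Lq=\partial\big(q^2+2P_+|q|^2+P_+\rho\big).$$
By the product rule, $\mathcal L(Eq)=E\,\mathcal Lq+q\,\mathcal LE-2Evq_x$. Since $2q\bar q_x+2vq_x=\partial(q^2+2|q|^2)$, this becomes
$$\mathcal L(Eq)=i(m-\rho)Eq+E\,\partial\big(P_+\rho-2P_-|q|^2\big).$$

Now let $v\in S(J)$ solve (1). As in [11], apply these identities to the Fourier partial sums $v_k=P_{|n|\le k}v$, with $\rho_k=P_{|n|\le k}(v^2)-v_k^2$. As $k\to\infty$, we have $v_k\to v$ in $S(J)$, $\rho_k\to0$ in $L^2_{t,x}$, and $E_k\to E$ in $C_tH^1$. Multiplication is continuous from $H^1\times H^{-1}$ to $H^{-1}$, so every term converges in distributions. We obtain (6) and
$$\mathcal L(Eq)=imEq-2E\,\partial P_-|q|^2.$$
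Apply $P_+$ and use $E=P_0E-i\partial^{-1}(Ev)$ to get (7). ∎

## 4. Well-posedness in $L^2_0$

Call a map between real Banach spaces *regular* if it is $C^2$ and if it and its first two derivatives are bounded on bounded sets. Bounded multilinear maps are regular, and so is the exponential of a Banach algebra. Sums and compositions of regular maps are regular. Complex function spaces are regarded as real spaces.

**Proposition 3.** *For each $v_0\in L^2_0$, equation (1) has a global solution with $v(0)=v_0$ and constant $L^2$ norm. For every compact interval $J\ni0$, it is the unique solution in $S(J)$. The map $v_0\mapsto v$ is regular from $L^2_0$ to $S(J)$ and commutes with translations in $x$.*

*Proof.* **Step 1: a closed system.** Let $0<T\le1$, $S=S([0,T])$ and $A=C([0,T]\times\mathbb T)$. The following properties hold with constants independent of $T$.

- **(i)** $A$ is a unital Banach algebra, and multiplication $A\times S\to S$ is bounded. Conjugation is bounded on $A$ and on $S$, and $P_+$ is bounded on $S$.
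- **(ii)** $X^{9/16,0}_T\subset S\subset L^4_{t,x}$.
- **(iii)** A Fourier multiplier in $x$ with symbol $\mu$ maps $S$ to $A$ with norm at most $\|\mu\|_{\ell^2}$.

For an arbitrary pair $Y=(z,\Phi)\in S\times A$, *define*
$$q=e^{i\Phi}P_+(e^{i\bar\Phi}z),\qquad v=q+\bar q,\qquad \mathcal N=iP_0(v^2)z+2i\,\mathcal B\big(e^{-i(\Phi+\bar\Phi)}v,|q|^2\big).$$
By (i), $q$ and $v$ are regular functions of $Y$ with values in $S$. By Lemma 1 and Hölder's inequality, $\mathcal N$ and $v^2$ are regular functions of $Y$ with values in $L^{4/3}_{t,x}$. All the bounds are independent of $T$.

Let $K=\lceil T^{-1/16}\rceil$. Let $P_{\rm lo}$ and $P_{\rm hi}$ project on $1\le n\le K$ and on $n>K$. Put $z_0=P_+(e^{-i\partial^{-1}v_0}P_+v_0)$, and consider the system
$$Y=\Lambda(v_0)+\Gamma(Y),\tag{8}$$
where
$$\Lambda(v_0)=\big(V(t)z_0,\ P_{\rm lo}\partial^{-1}V(t)v_0\big),\qquad \Gamma(Y)=\big(\mathcal I\mathcal N,\ P_{\rm lo}\mathcal I(v^2)+P_{\rm hi}\partial^{-1}q\big).$$
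By (5), (6) and (7), the pair $(z,\Phi)$ of any solution $v\in S$ of (1) with data $v_0$ satisfies (8). Here the low modes of $\Phi$ are taken from its equation, and the high modes from $\Phi=\partial^{-1}q$. Splittings of this kind are also used in [11, 12].

**Step 2: contraction.** By (3), (ii) and (iii), the map $\Lambda$ is regular and $\|\Lambda(v_0)\|\le C_0\|v_0\|_2$, for an absolute constant $C_0\ge3$. The same facts bound the three linear operators in $\Gamma$:
$$\|\mathcal I\|_{L^{4/3}\to S}\lesssim T^{1/16},\qquad \|P_{\rm lo}\mathcal I\|_{L^{4/3}\to A}\lesssim K^{1/2}T^{1/16},\qquad \|P_{\rm hi}\partial^{-1}\|_{S\to A}\le K^{-1/2}.$$
All three are $O(T^{1/32})$. Given $R>0$, put $M=C_0R$ and choose $T=T(R)$ so small that these bounds yield
$$\|\Gamma(Y)\|\le M\quad\text{and}\quad\|D\Gamma(Y)\|\le\tfrac12\qquad\text{whenever }\|Y\|\le3M.\tag{9}$$
They then also yield (9) on each shorter interval $[0,t]$, with the same $K$.

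For $\|v_0\|_2<R$, the contraction principle gives a unique solution $Y(v_0)$ of (8) in the ball $\|Y\|\le3M$. Its norm is at most $2M$. By the implicit function theorem, $v_0\mapsto Y(v_0)$ is $C^2$, with
$$DY=(1-D\Gamma)^{-1}D\Lambda,\qquad D^2Y=(1-D\Gamma)^{-1}\big(D^2\Lambda+D^2\Gamma(DY,DY)\big).$$
These derivatives are bounded for $\|v_0\|_2<R$.

**Step 3: uniqueness.** Let $v\in S([0,T'])$, with $T'\le T$, solve (1) with data $v_0$. Let $y(t)$ be the norm of its pair $(z,\Phi)$ on $[0,t]$. The function $y$ is continuous, and
$$y(0+)=\|z_0\|_2+\|\Phi(0)\|_\infty\le M.$$
By (8) and (9), $y(t)\le3M$ implies $y(t)\le2M$. Hence $y(T')\le2M$, so $(z,\Phi)=Y(v_0)$ on $[0,T']$. By (5), $v$ equals the function $v(Y(v_0))$ defined in Step 1.

**Step 4: existence.** For smooth $v_0$, Step 3 and (F2) show that $v(Y(v_0))$ is a mean-zero solution of (1), with data $v_0$ and constant $L^2$ norm. These properties pass to limits in $S$. By density they hold whenever $\|v_0\|_2<R$.

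Since the norm is conserved, we can iterate with the same step $T$. Negative times follow from the symmetry $v(t,x)\mapsto v(-t,-x)$. A compact interval requires finitely many steps, and $R$ is arbitrary, so uniqueness and regularity hold on every $J$. Uniqueness implies that the flow commutes with translations. ∎

**Proof of Theorem (b).** If $u\in L^4_{t,x}$, apply Proposition 3. Suppose instead that $w\in L^4_{t,x}$, and put
$$r=w-z=P_+(E\bar q).$$
By Cauchy–Schwarz, the $n$-th Fourier coefficient of $r(t)$, for $n\ge1$, is bounded by $n^{-1}\|E_x\|_2\|q\|_2\le n^{-1}\|v\|_2^2$. The Hausdorff–Young inequality gives $r\in L^\infty_tL^4_x$. Thus $z\in L^4_{t,x}$, and (5) gives $v\in L^4_{t,x}$. We are back in the first case. ∎

## 5. The space-time class

From now on $v$ is the solution of Proposition 3, and $\psi\in C_c^\infty(\mathbb R)$.

**Lemma 4.** *The maps $v_0\mapsto\psi z$ and $v_0\mapsto\psi w$ are regular from $L^2_0$ to $X^{1/2,0}$.*

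*Proof.* By a partition of unity, assume that $\psi$ is supported in an interval $J$ of length one. The right side of (7) is a regular function of $v\in S(J)$ with values in $L^{4/3}_{t,x}$. The value of $z$ at the left endpoint of $J$ is a regular function of $v$ with values in $L^2$. So (3) and Proposition 3 prove the claim for $\psi z$.

Next put $g_1=\partial(\psi r)$ and $g_2=\mathcal L\partial^{-1}(\psi w)=i\mathcal L(\psi P_+E)$. From the definition of $r$ and from (6),
$$\partial r=-i\,\mathcal C(Ev,v),\qquad \mathcal LP_+E=imP_+E-2\partial r-2iP_+(Ev\bar q).$$
By Lemma 1 and Hölder's inequality, $g_1$ and $g_2$ are regular functions of $v_0$ with values in $L^2_{t,x}$.

For $n\ge1$ and $\sigma=\tau+n^2$, the definitions of $g_1$ and $g_2$ give
$$\widehat{\psi w}=\mathbf 1_{|\sigma|\le n^2}\Big(\widehat{\psi z}+\frac{\hat g_1}{in}\Big)+\mathbf 1_{|\sigma|>n^2}\,\frac n\sigma\,\hat g_2.$$
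On the first region $\langle\sigma\rangle^{1/2}/n\le2$, and on the second $\langle\sigma\rangle^{1/2}n/|\sigma|\le2$. So $\psi w$ is the image of $(\psi z,g_1,g_2)$ under a bounded linear map $X^{1/2,0}\times L^2\times L^2\to X^{1/2,0}$. ∎

**Lemma 5.** *For every $c\in\mathbb R$, the solution $u(t,x)=c+2v(t,x+ct)$ of (BO) satisfies $\psi u\in X^{1,-1}\cap\tilde L^4\cap Z_2$.*

*Proof.* Since $u\in L^4_{t,x}$ locally in time,
$$(\partial_t+\mathcal H\partial^2)(\psi u)=\psi'u+\tfrac12\psi\,(u^2)_x\in L^2_tH^{-1}.$$
Hence $\psi u\in X^{1,-1}$. The other two norms are invariant under $x\mapsto x+ct$ and are finite for $c\psi$, so it suffices to consider $\psi v$.

*The space $\tilde L^4$.* For $a\in H^1$ we have $|a(x)-a(y)|\lesssim\|a\|_{H^1}|x-y|^{1/2}$. Writing $\Delta_k$ as a convolution, we get $\|\Delta_k(af)-a\Delta_kf\|_4\lesssim2^{-k/2}\|a\|_{H^1}\|f\|_4$. Using this twice in (5),
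$$\|\Delta_k(\psi q)\|_{L^4_{t,x}}\le C(\|v_0\|_2)\Big(\|\Delta_k(\psi z)\|_{L^4_{t,x}}+2^{-k/2}\|\psi z\|_{L^4_{t,x}}\Big).$$
The right side is square summable in $k$, by (2) and Lemma 4.

*The space $Z_2$.* The contraction in Steps 1 and 2 used only properties (i)–(iii). The spaces
$$S'=(Z_2)_T\cap L^4_{t,x},\qquad A'=(Z_1)_T$$
also have these properties. The product bounds are Young's convolution inequality. The inclusion $X^{9/16,0}\subset Z_2$ is Cauchy–Schwarz in $\tau$, and (iii) is Cauchy–Schwarz in $n$.

Choose $C_0$ and $T(R)$ to work for both pairs of spaces. Then (8) has a solution of norm at most $2M$ in $S'\times A'$. This norm dominates that of $S\times A$, so the solution is $Y(v_0)$, and therefore $v\in(Z_2)_T$. By conservation of the $L^2$ norm, the same holds on every interval of length $T$. Smooth time cutoffs lie in $Z_1$, so a partition of unity gives $\psi v\in Z_2$. ∎

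## 6. From $L^2$ to $H^s$

**Lemma 6.** *Let $0<s<1$, and let $(B,B^s)$ be either $(L^2,H^s)$ or $(X^{1/2,0},X^{1/2,s})$. Suppose that $\Psi:L^2_0\to B$ is regular and commutes with translations in $x$. If $f,g\in H^s_0$ have $L^2$ norm at most $R$, then*
$$\|\Psi(f)-\Psi(g)\|_{B^s}\le C\big(1+\|g\|_{H^s}\big)\|f-g\|_{H^s}.$$
*The constant depends only on $s$ and on the bounds for $D\Psi$ and $D^2\Psi$ on the ball of radius $R$.*

*Proof.* Let $\delta_hF=F(\cdot+h)-F$, the shift being in $x$. By Plancherel's theorem,
$$\|F\|_{B^s}^2\sim\|F\|_B^2+\int_{\mathbb R}\|\delta_hF\|_B^2\,\frac{dh}{|h|^{1+2s}}.$$
For $0\le\theta\le1$, put $f_\theta=f+\theta\delta_hf$ and $g_\theta=g+\theta\delta_hg$. By convexity, these lie in the ball of radius $R$, and $\|f_\theta-g_\theta\|_2\le\|f-g\|_2$. Since $\Psi$ commutes with translations,
$$\delta_h\Psi(f)=\Psi(f_1)-\Psi(f_0)=\int_0^1D\Psi(f_\theta)\,\delta_hf\,d\theta.$$
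Subtracting the same formula for $g$ gives
$$\|\delta_h(\Psi(f)-\Psi(g))\|_B\le C\|\delta_h(f-g)\|_2+C\|f-g\|_2\|\delta_hg\|_2.$$
Square this and integrate in $h$. Together with $\|\Psi(f)-\Psi(g)\|_B\le C\|f-g\|_2$, this proves the lemma. ∎

**Proof of Theorem (a) and (c).** Put $c=P_0u_0$ and $v_0=(u_0-c)/2$. Let $v$ be given by Proposition 3, and set
$$u(t,x)=c+2v(t,x+ct).\tag{10}$$
This is a global solution of (BO) with constant $L^2$ norm.

The map $v_0\mapsto v(t)$ is Lipschitz on bounded subsets of $H^s_0$, uniformly for $t$ in a compact interval. For $s=0$ this is Proposition 3. For $s>0$, apply Lemma 6 to $\Psi(v_0)=v(t)$. Approximating $v_0$ by smooth data then shows that $v\in C(\mathbb R;H^s_0)$. This proves the Lipschitz statement in (c).

Translation is jointly continuous on $\mathbb R\times H^s$, and $v([0,T])$ is compact in $H^s$. So (10) shows that $u\in C(\mathbb R;H^s)$, and that $u_0\mapsto u$ is continuous from $H^s$ to $C([0,T];H^s)$.

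Lemma 5 gives $\psi u\in Z_2\cap X^{1,-1}\cap\tilde L^4$. Finally, $\psi w\in X^{1/2,s}$. For $s=0$ this is Lemma 4. For $s>0$, apply Lemma 6 to $\Psi(v_0)=\psi w$ with $f=v_0$ and $g=0$, noting that $\Psi(0)=0$. ∎
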